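\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{egs}{Examples}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{{\widehat{\noise}}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\e}[1]{\varepsilon(#1)}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Zd}{\mathcal{Z}_D}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
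\newcommand{\wh}{\widehat}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\imp}[2]{\smallskip\noindent(#1 $\Rightarrow$ #2)}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Polar decomposition of operator cocycles]{On The Polar Decomposition Of Quantum Stochastic Operator Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adapted operator cocycle on symmetric Fock space is shown to have a polar decomposition whose partially isometric factor is a cocycle if and only if conjugation by the cocycle preserves some von Neumann algebra, and conjugation by its adjoint preserves the commutant. No commutativity, contractivity or continuity is assumed. The bounded stochastic generators of these cocycles are found explicitly, and with them the generators of all Markov-regular partially isometric cocycles. For infinite dimensional noise, the strongly continuous contraction cocycles in either class are exactly the limits of the Markov-regular ones.
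\end{abstract}

\maketitle

\section{Introduction}

Let $\init$ and $\noise$ be Hilbert spaces, let $\Fock$ be the symmetric Fock space over $L^2(\Real_+;\noise)$, and let $\si=(\si_t)_{t\ges0}$ be the CCR flow, ampliated to $B(\init\ot\Fock)$. By a \emph{cocycle} we mean a family $X=(X_t)_{t\ges0}$ of bounded operators on $\init\ot\Fock$ such that
\[
X_0=I,\qquad X_{r+t}=X_r\si_r(X_t),\qquad X_t\in B(\init\ot\Fock_{[0,t[})\ot I
\]
for all $r,t\ges0$. Compressing the $X_t$ to $\init$ by pairs of vectors from $\Fock$ produces operators that generate a von Neumann algebra $\vM_X$. The cocycle is \emph{Markov-regular} if its vacuum compression is norm continuous in $t$. The Markov-regular contraction cocycles are the contractive solutions $X^F$ of the Hudson--Parthasarathy equation $dX_t=X_tF\,d\Lambda_t$ with bounded coefficient $F$ (\cite{LW1,LW2}; see \cite{Li1} for an exposition).

Wills proved that a Markov-regular contraction cocycle with $\vM_X$ commutative factorises as $X_t=U_t|X_t|$, where $U$ is a partial isometry-valued cocycle and $|X|$ is a positive cocycle (\cite[Theorem~5.1]{Wi1}). His proof rests on an identity $\pi(F)=0$ which, under the same commutativity assumption, characterises the generators of partial isometry-valued cocycles. An example due to Lindsay, included in \cite{Wi1}, shows that this identity is not sufficient in general. The later construction of partially isometric cocycles in \cite[Theorem~2.7(b)]{Wi2} also takes place over a commutative algebra.

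In this paper both problems are solved without commutativity. In Section~2 we show that for an arbitrary cocycle $X$ there is a partial isometry-valued cocycle $U$ with $X=U|X|$ if and only if some von Neumann algebra $\vN$ on $\init$ satisfies
\[
X_t(\vN\ot I)X_t^*\subset\vN\ot B(\Fock)\quad\text{and}\quad X_t^*(\vN'\ot I)X_t\subset\vN'\ot B(\Fock)
\]
for all $t$ (Theorem~\ref{polar}). The factor $|X|$ is a cocycle as well precisely when $\vN=\vM_X$ will serve (Theorem~\ref{central}). In the third section the infinitesimal form of these inclusions is solved completely. In particular $X^F$ is partial isometry-valued if and only if
\[
F=\begin{bmatrix} i(h-h')-\frac12l^*l-\frac12m^*m+l^*Dm & m^*-l^*D\\ l-Dm & D-I\end{bmatrix},
\]
where, for some $\vN$, the operators $l$ and $h=h^*$ have components in $\vN$, the operators $m$ and $h'=h'^*$ have components in $\vN'$, and $D$ is a partial isometry on $\init\ot\noise$ obeying the two inclusions (Theorem~\ref{pi gen}). The fourth section computes the generator of $U|X|^\al$ for every $\al\ges0$. The final section extends the classification, by approximation, to contraction cocycles that are only strongly continuous.

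There is a precedent in single operator theory. Morrel and Muhly's \emph{centred} operators (\cite{MM}) include the power partial isometries of \cite{HW}, and were related to the polar decomposition of products by Ito, Yamazaki and Yanagida (\cite{IYY}). We borrow the name, and their criterion is our starting point. The other main tool is the Christensen--Evans theorem on derivations (\cite{CE}).

\subsection{Notational conventions}

We mostly follow \cite{Wi1}. No Hilbert space is assumed separable. For a vector $x$ put $E_xu=u\ot x$ and $E^x=(E_x)^*$. Exponential vectors are written $\e{f}$, and $\Omega=\e{0}$. Operators on $\init$ are identified with their ampliations. The \emph{slices} of $T\in B(\init\ot\Hil;\init\ot\Hil')$ are the operators $E^xTE_y\in B(\init)$. We say that $T$ is \emph{over} a von Neumann algebra $\vN\subset B(\init)$ if all its slices lie in $\vN$, equivalently if $bT=Tb$ for all $b\in\vN'$. This property is preserved by sums, products, adjoints and weak limits.

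The \emph{phase} $T^{[0]}$ of a bounded operator $T$ is the partial isometry with the same kernel as $T$ that satisfies $T=T^{[0]}|T|$. For $\al>0$ set $T^{[\al]}=T^{[0]}|T|^\al$. Thus $T^{[1]}=T$, $T^{[3]}=TT^*T$ and $(T^{[\al]})^*=(T^*)^{[\al]}$.

\section{Polar decomposition of cocycles on Fock space}

Use the shift to identify $\Fock$ with $\Fock_{[0,r[}\ot\Fock$. If $Y,Y'$ act on $\init\ot\Fock_{[0,r[}$ and $S,T$ act on $\init\ot\Fock$, then slicing over one of the two Fock factors gives
\begin{align}
E^x\si_r(S)Y\si_r(T)E_y&=S(E^xYE_y)T &&\text{for }x,y\in\Fock_{[0,r[},\label{past}\\
E^xY\si_r(T)Y'E_y&=Y(E^xTE_y)Y' &&\text{for }x,y\in\Fock.\label{future}
\end{align}
In particular $Y$ commutes with $\si_r(T)$ if and only if the slices of $Y$ commute with those of $T$.

A cocycle $X$ is \emph{centred} if the slices of $X_r^*X_r$ commute with the slices of $X_tX_t^*$ for all $r,t\ges0$. Equivalently, $|X_r|$ commutes with $\si_r(|X_t^*|)$ for all $r,t$. It is a \emph{$C_0$-cocycle} if $X_t\to I$ weakly as $t\to0$. In that case $X$ and $X^*$ are strongly continuous and locally bounded (\cite[Proposition~2.1]{Wi1} and the remarks after it).

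In the following lemma the equivalence of (i) and (ii) is \cite[Theorem~2.3]{IYY}, and condition (iii) with $U'=U$ and $V'=V$ appears in \cite[Theorem~3.5]{LLX}.

\begin{lemma}\label{two}
Let $T$ and $S$ be bounded operators on a Hilbert space, with phases $U$ and $V$. The following are equivalent:
\begin{enumerate}
\item $|T|$ commutes with $|S^*|$.
\item $UV$ is the phase of $TS$.
\item $T=U'|T|$, $S=V'|S|$ and $TS=U'V'|TS|$ for some contractions $U',V'$.
\item $(TS)^{[3]}=T^{[3]}S^{[3]}$.
\end{enumerate}
In this case $(TS)^{[\al]}=T^{[\al]}S^{[\al]}$ for all $\al\ges0$, and $|(TS)^*|=|T^*|\,U|S^*|U^*$.
\end{lemma}

\begin{proof}
Put $a=|T|$ and $b=|S^*|$, with support projections $p=U^*U$ and $q=VV^*$, so that $TS=UabV$. If (i) holds then $ab$ is positive with support $pq$. Conjugation by $V$ is a ${}^*$-isomorphism on the operators supported by $q$, so $V^*abV$ is positive with support $V^*pqV=(UV)^*UV$. Hence $TS=(UV)(V^*abV)$ is the polar decomposition, and $|TS|^\al=V^*a^\al b^\al V$ for $\al>0$. This gives (ii), (iii), (iv) and the final assertions. Clearly (ii) implies (iii).

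\imp{iii}{i} If $R=W|R|$ for a contraction $W$, then $W$ is isometric on $\Ran|R|$, and so $W^*R=|R|$. Therefore $|TS|=V'^*U'^*TS=V'^*aS$. Since $\norm{\,|TS|\xi}=\norm{aS\xi}$ for all $\xi$, the contraction $V'^*$ is isometric on $\Ran aS$, whence $aS=V'|TS|$. Now $V'$ agrees with $V$ on $(\Ker S)^\perp$, which contains $\Ran|TS|$. Thus $ab=aSV^*=V|TS|V^*$ is self-adjoint.

\imp{iv}{i} The hypothesis reads $Tb^2a^2S=Ta^2b^2S$, so $y=a^2b^2$ satisfies $y=py^*q$. Taking adjoints and iterating, $y=(pq)^ny(pq)^n$ for all $n$. By von Neumann's alternating projection theorem $(pq)^n\to p\wedge q$ strongly. Hence $y$ and $y^*$ are supported by $p\wedge q$ on both sides, and so $y=py^*q=y^*$.
\end{proof}

A von Neumann algebra $\vN\subset B(\init)$ \emph{splits} $T\in B(\init\ot\Hil)$ if $TaT^*$ is over $\vN$ for every $a\in\vN$, and $T^*bT$ is over $\vN'$ for every $b\in\vN'$. It splits a cocycle $X$ if it splits each $X_t$.

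\begin{lemma}\label{split}
Let $T\in B(\init\ot\Hil)$.

\textup{(a)} If $\vN$ splits $T$ then $|T^*|$ is over $\vN$, $|T|$ is over $\vN'$, and $\vN$ splits $T^{[0]}$.

\textup{(b)} Let $\Sys\subset B(\init)$ be a self-adjoint set containing $I$. If $TT^*$ is over $\Sys'$, and $T^*bT$ is over $\Sys''$ for every $b\in\Sys$, then $\Sys'$ splits $T$.
\end{lemma}

\begin{proof}
(a) For the first two claims take $a=b=I$. The contractions
\[
T_\epsilon=(|T^*|+\epsilon)^{-1}T=T(|T|+\epsilon)^{-1}
\]
are therefore split by $\vN$. As $\epsilon\to0$ they converge strongly to $T^{[0]}$, and their adjoints converge strongly too.

(b) Let $a\in\Sys'$, $b\in\Sys$ and $y=[b,TaT^*]$. Since $a$ commutes with $T^*bT$ and with $T^*T$,
\[
T^*yT=aT^*(bTT^*-TT^*b)T=0.
\]
The range projection $q$ of $T$ commutes with $b$, so $y=qyq=0$. Thus $TaT^*$ is over $\Sys'$ for every $a\in\Sys'$. The hypotheses now hold for the pair $(T^*,\Sys')$ in place of $(T,\Sys)$. By what has just been shown, $T^*bT$ is over $\Sys''$ for every $b\in\Sys''$.
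\end{proof}

\begin{thm}\label{polar}
Let $X$ be a cocycle. The following are equivalent:
\begin{enumerate}
\item There is a contraction cocycle $Y$ such that $X_t=Y_t|X_t|$ for all $t$.
\item The phases $U_t=X_t^{[0]}$ form a cocycle.
\item $(X_tX_t^*X_t)_{t\ges0}$ is a cocycle.
\item $X$ is centred.
\item Some von Neumann algebra on $\init$ splits $X$.
\end{enumerate}
In this case $X^{[\al]}=(X_t^{[\al]})_{t\ges0}$ is a cocycle for each $\al\ges0$, and is a $C_0$-cocycle if $X$ is.
\end{thm}

\begin{proof}
Each $X^{[\al]}$ is adapted, and $\si_r(X_t)^{[\al]}=\si_r(X_t^{[\al]})$ because $\si_r$ is a normal ${}^*$-homomorphism. So Lemma~\ref{two}, with $T=X_r$ and $S=\si_r(X_t)$, gives the equivalence of (i)--(iv) and the cocycle identity for $X^{[\al]}$. That (v) implies (iv) is immediate.

\imp{iv}{v} Let $\Sys$ be the norm-closed span of the slices of the operators $X_r^*X_r$, $r\ges0$. The elements $b=E^xX_r^*X_rE_y$ with $x,y\in\Fock_{[0,r[}$ are total in $\Sys$, and for these \eqref{past} gives
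\begin{equation}\label{invariance}
X_t^*bX_t=E^xX_{r+t}^*X_{r+t}E_y.
\end{equation}
Hence the slices of $X_t^*bX_t$ lie in $\Sys$ for all $b\in\Sys$. By (iv) each $X_tX_t^*$ is over $\Sys'$, so $\Sys'$ splits $X$ by Lemma~\ref{split}(b).

\smallskip
Finally, given $\al\ges0$ and $M>0$ there is a constant $\kappa$ such that $|s^\al-s|\les\kappa|s^2-1|$ on $[0,M]$, where $s^0=1$. So if $\norm{X_t}\les M$ then
\begin{equation}\label{compare}
\begin{split}
\norm{(X_t^{[\al]}-X_t)\xi}&\les\kappa\norm{(X_t^*X_t-I)\xi}\\
&\les\kappa M\norm{(X_t-I)\xi}+\kappa\norm{(X_t^*-I)\xi}.
\end{split}
\end{equation}
This proves the last assertion.
\end{proof}

\begin{rem}
Every partial isometry-valued cocycle satisfies (iii), and so is centred. In general, if $\vN$ splits $X$ then it splits $U$, so $\gamma_r=U_r\si_r(\cdot)U_r^*$ maps $\vN\ot B(\Fock)$ into itself by \eqref{future}. It is multiplicative there, since $U_r^*U_r$ is over $\vN'$. Thus $\gamma$ is a semigroup of endomorphisms, and Lemma~\ref{two} gives
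\[
X_t=|X_t^*|\,U_t,\qquad |X_{r+t}^*|=|X_r^*|\,\gamma_r(|X_t^*|).
\]
So the positive factor $|X^*|$ is always a cocycle for the perturbed semigroup $\gamma$.
\end{rem}

Next we decide when $|X|$ is a cocycle for $\si$ itself. The answer is analogous to Embry's characterisation of quasinormal operators (\cite{Emb}).

\begin{thm}\label{central}
Let $X$ be a cocycle. The following are equivalent:
\begin{enumerate}
\item $X=YP$ for a partial isometry-valued cocycle $Y$ and a positive cocycle $P$ that satisfy $Y_t^*Y_tP_t=P_t$ for all $t$.
\item $|X|$ is a cocycle.
\item Each $X_t^*X_t$ is over the centre of $\vM_X$.
\item $\vM_X$ splits $X$.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds then $P=|X|$, giving (ii). Conditions (iii) and (iv) are equivalent because $X_t$ is over $\vM_X$, so that $X_t^*bX_t=bX_t^*X_t$ for $b\in\vM_X'$.

\imp{ii}{iii} Put $P=|X|$. The product $P_r\si_r(P_t)$ is self-adjoint, so its factors commute, and $P_{r+t}^2=P_r^2\si_r(P_t^2)=\si_r(P_t^2)P_r^2$. It follows that the space $\Sys$ of the previous proof is a $C^*$-algebra, and from \eqref{invariance} that $X_t^*bX_t=bP_t^2=P_t^2b$ for all $b\in\Sys$. Consequently
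\[
[b,X_t]^*[b,X_t]=X_t^*b^*bX_t-X_t^*b^*X_tb-b^*X_t^*bX_t+b^*P_t^2b=0.
\]
As $\Sys$ is self-adjoint this gives $\Sys\subset\vM_X'$, and $\Sys\subset\vM_X$ in any case.

\imp{iii}{i} By (iv) and Theorem~\ref{polar} the phases form a cocycle. Also $|X_r|$ commutes with $\si_r(X_t)$ and with its adjoint. Hence $|X_r|\si_r(|X_t|)$ is positive with square $|X_{r+t}|^2$, and $|X|$ is a cocycle.
\end{proof}

Condition (iii) is automatic when $\vM_X$ is commutative, so \cite[Theorem~5.1]{Wi1} holds for all such cocycles, whether or not they are contractive or Markov-regular.

\begin{egs}
(i) Let $O\subset\Real^n$ be an open ball, let $\init=L^2(O)$ and $\noise=\Comp^n$, and realise $\Fock$ as the $L^2$-space of Brownian paths $\omega$. For a bounded Borel function $q\colon O\to\Comp$, the Feynman--Kac cocycle
\[
(X_t\psi)(x,\omega)=\ind_{\{x+\omega([0,t])\subset O\}}\,e^{-\int_0^tq(x+\omega(s))\,ds}\,\psi(x+\omega(t),\omega)
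\]
is split by $L^\infty(O)$. Its phase is obtained by replacing $q$ with $i\im q$. When $q=0$ the vacuum compression of $X$ is the Dirichlet heat semigroup, so $X$ is not Markov-regular. The vacuum compression of $X_t^*X_t$ is then multiplication by the survival probability. This function is not constant, so it does not commute with the heat semigroup, and $|X|$ is not a cocycle.

(ii) The requirement $Y^*YP=P$ is what makes a factorisation polar, and it cannot be omitted from Theorem~\ref{central}. When $\noise=\Comp$, each contraction $D\in B(\init)$ defines a \emph{pure-gauge} cocycle, which acts as $D^n$ on the $n$-particle part of $\init\ot\Fock_{[0,t[}$. Let $S$ be the unilateral shift, $p=(2+S+S^*)/4$ and $D=S^*p=(I+S^*)^2/4$. Since $D$ commutes with $S^*$, induction gives $D^n=S^{*n}p^n$. So the pure-gauge cocycle of $D$ is a coisometric cocycle times a positive one. But it is not centred. Otherwise the Toeplitz operator $DD^*$ would commute with the nonzero finite rank operator $DD^*-D^*D$, whereas a nonscalar self-adjoint Toeplitz operator has no eigenvectors. We do not classify such non-polar products.
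\end{egs}

\section{Generated cocycles}

Let $\khat=\Comp\oplus\noise$, put $\wh d=(1,d)$ for $d\in\noise$, and let $\Delta$ be the projection of $\init\ot\khat$ onto $\init\ot\noise$. Elements of $B(\init\ot\khat)$ will be written as quadruples:
\[
F=(A,B,C,D):=\begin{bmatrix}A&B\\C&D-I\end{bmatrix},\qquad F^*=(A^*,C^*,B^*,D^*).
\]
The \emph{series product} $F\lhd F'=F+F'+F\Delta F'$ (\cite{GJ,Li2}) is associative, has identity $0$, and is reversed by taking adjoints. In components,
\[
(A,B,C,D)\lhd(A',B',C',D')=(A+A'+BC',\,B'+BD',\,C+DC',\,DD').
\]
The functions $\chi$ and $\pi$ of \cite{Wi1} are $\chi(F)=F^*\lhd F$ and $\pi(F)=F\lhd F^*\lhd F-F$.

We call $X^F$ a \emph{generated cocycle} when it is bounded with locally uniform bounds; it is then a Markov-regular $C_0$-cocycle. We use the following facts from \cite[Sections~2 and~3]{Wi1}. The process $X^F$ is contractive if and only if $\chi(F)\les0$, and this holds whenever $\pi(F)=0$. Conjugating $(X_t^F)^*$ by the time reversal of $[0,t]$ gives $X_t^{F^*}$. Finally, suppose that $f$ and $g$ take the values $c_i$ and $d_i$ on successive intervals of lengths $t_1,\dots,t_p$ which fill $[0,t[$, and that they vanish afterwards. Then $X=X^F$, like every cocycle, satisfies
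\begin{equation}\label{Q}
E^{\e f}X_tE_{\e g}=Q^{c_1,d_1}_{t_1}\cdots Q^{c_p,d_p}_{t_p}
\end{equation}
for its \emph{associated semigroups} $Q^{c,d}$, which therefore determine it. For $X^F$ the generator of $Q^{c,d}$ is $E^{\wh c}FE_{\wh d}+\ip cd$.

For $a\in B(\init)$ put
\begin{equation}\label{theta}
\theta_F(a)=Fa+aF^*+F\Delta aF^*=
\begin{bmatrix}Aa+aA^*+BaB^*&aC^*+BaD^*\\Ca+DaB^*&DaD^*-a\end{bmatrix}
\end{equation}
and $\theta_F^{c,d}(a)=E^{\wh c}\theta_F(a)E_{\wh d}$. If $X=X^F$ is a generated cocycle then, by the quantum It\^o formula, $j_t(a)=X_taX_t^*$ satisfies $dj_t=j_t\circ\theta_F\,d\Lambda_t$. Together with \eqref{future} this gives
\begin{equation}\label{P}
\begin{gathered}
E^{\e f}X_taX_t^*E_{\e g}=\Pg^{c_1,d_1}_{t_1}\circ\cdots\circ\Pg^{c_p,d_p}_{t_p}(a),\\
\text{where }\ \Pg^{c,d}_s=\exp s\bigl(\theta_F^{c,d}+\ip cd\bigr).
\end{gathered}
\end{equation}
Let $\Sys_F$ be the smallest norm-closed subspace of $B(\init)$ that contains $I$ and is invariant under every $\theta_F^{c,d}$. For a von Neumann algebra $\vN$, let $\Gen(\vN)$ be the set of $F$ such that $\theta_F(a)$ is over $\vN$ for all $a\in\vN$, and $\theta_{F^*}(b)$ is over $\vN'$ for all $b\in\vN'$.

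\begin{lemma}\label{infinitesimal}
Let $X=X^F$, $X^G$ and $X^H$ be generated cocycles.

\textup{(a)} For every $\epsilon>0$, the slices of $\{X_tX_t^*:t\les\epsilon\}$ have closed span $\Sys_F$, and those of $\{X_t^*X_t:t\les\epsilon\}$ have closed span $\Sys_{F^*}$.

\textup{(b)} $\vN$ splits $X$ if and only if $F\in\Gen(\vN)$.

\textup{(c)} If $X^F(X^G)^*X^H$ is a cocycle, then it is generated by $F\lhd G^*\lhd H$.
\end{lemma}

\begin{proof}
Fix $a\in B(\init)$. Expanding the exponentials in \eqref{P}, and conversely differentiating in $t_1,\dots,t_p$ at zero, shows that the slices of $\{X_taX_t^*:t\les\epsilon\}$ have the same closed span as the elements $\theta_F^{c_1,d_1}\circ\cdots\circ\theta_F^{c_p,d_p}(a)$, $p\ges0$. Time reversal does not alter the set of slices, so the same is true of $X_t^*aX_t$ and $\theta_{F^*}$. This proves (a) and (b).

For (c), consider processes $Y_t=I+\int_0^tK_s\,d\Lambda_s$ for which $Y$, $K$ and their adjoints are bounded and strongly continuous. By the quantum It\^o formula, the product of two of these is a third, with integrand $KY'+YK'+K\Delta K'$. Its value at time zero is $K_0\lhd K_0'$. Hence the associated semigroups of the cocycle in (c) have weak derivatives $E^{\wh c}(F\lhd G^*\lhd H)E_{\wh d}+\ip cd$ at zero. The weak and strong generators of a $C_0$-semigroup coincide, so the result follows from \eqref{Q}.
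\end{proof}

We now determine $\Gen(\vN)$, using two theorems on derivations. The Kadison--Sakai theorem says that every derivation $\vN\to\vN$ is inner (\cite{Sak}). For the Christensen--Evans theorem (\cite[Theorem~2.1]{CE}), let $\rho$ be a unital representation of $\vN$ on a Hilbert space $\mathsf K$, and let $\delta\colon\vN\to B(\init;\mathsf K)$ be a bounded linear map with $\delta(aa')=\delta(a)a'+\rho(a)\delta(a')$ and $\delta(a)^*\delta(a')\in\vN$ for all $a,a'\in\vN$. Then $\delta(a)=l_0a-\rho(a)l_0$ for some $l_0$ in the ultraweakly closed span of $\delta(\vN)\vN$.

For $l\in B(\init;\init\ot\noise)$ and $h=h^*\in B(\init)$ put
\[
W(l,h)=(ih-\tfrac12l^*l,\,-l^*,\,l,\,I).
\]
Its adjoint $W(-l,-h)$ is also its inverse for $\lhd$. If $\vN$ splits $D\in B(\init\ot\noise)$ and $V$ is the phase of $D$, put
\[
\Zd=\{v\in B(\init;\init\ot\noise): v=V^*Vv,\ v\text{ is over }\vN',\ Vv\text{ is over }\vN\}.
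\]
This space is invariant under $\phi(|D|)$ for continuous $\phi$, since $V\phi(|D|)=\phi(|D^*|)V$. Moreover $v^*v=(Vv)^*Vv\in\vN\cap\vN'$ for each $v\in\Zd$.

\begin{thm}\label{normal form}
Let $F=(A,B,C,D)\in B(\init\ot\khat)$, let $V$ be the phase of $D$, and let $\vN$ be a von Neumann algebra on $\init$. The following are equivalent:
\begin{enumerate}
\item $F\in\Gen(\vN)$.
\item $\vN$ splits $D$, and
\begin{equation}\label{form}
F=W(l,h)\lhd(z,v^*,Vv,D)\lhd W(m,h')^*,
\end{equation}
where $l$ and $h=h^*$ are over $\vN$, $m$ and $h'=h'^*$ are over $\vN'$, $v\in\Zd$ and $z=z^*\in\vN\cap\vN'$.
\end{enumerate}
In this case $X^F$ is contractive if and only if $G:=(z,v^*,v,|D|)\les0$.
\end{thm}

Written out, \eqref{form} says that
\begin{equation}\label{entries}
\begin{gathered}
C=l+Vv-Dm,\qquad B^*=m+v-D^*l,\\
A=z+i(h-h')-\tfrac12l^*l-\tfrac12m^*m+l^*Dm-l^*Vv-v^*m.
\end{gathered}
\end{equation}

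\begin{proof}
First we show that $\Gen(\vN)$ is invariant under $F\mapsto W\lhd F\lhd W'^*$, where $W=W(l,h)$ is over $\vN$ and $W'=W(m,h')$ is over $\vN'$. The Belavkin--Holevo matrices (see \cite[Section~1]{Li2})
\[
[F]=\begin{bmatrix}I&B&A\\0&D&C\\0&0&I\end{bmatrix}
\]
satisfy $[F\lhd F']=[F][F']$, and the nonzero blocks of $[F]a[F^*]-a$ are those of $\theta_F(a)$. So $F\in\Gen(\vN)$ if and only if $[F]a[F^*]$ is over $\vN$ and $[F^*]b[F]$ is over $\vN'$, for all $a\in\vN$ and $b\in\vN'$. The invariance follows, since $[W'^*]a[W']=a$ and $[W^*]b[W]=b$.

\imp{ii}{i} It is enough to treat $F=(z,v^*,Vv,D)$. For $a\in\vN$, the first column of \eqref{theta} has entries $(2z+v^*v)a$ and $(I+|D^*|)Vva$, which are over $\vN$. So is the top right entry, because $\theta_F(a^*)=\theta_F(a)^*$, and so is $DaD^*-a$. The condition on $\theta_{F^*}$ follows on replacing $(\vN,D,v)$ by $(\vN',D^*,Vv)$.

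\imp{i}{ii} By \eqref{theta}, $\vN$ splits $D$, and so it splits $V$ by Lemma~\ref{split}(a). In particular $V^*V$ and $|D|$ commute with $\vN$. Therefore $\rho(a)=VaV^*$ defines a ${}^*$-homomorphism on $\vN$, with values over $\vN$, such that $\rho(a)D=Da$ and $V^*\rho(a)=aV^*$. The derivation
\[
\delta(a):=Ca-\rho(a)C=(Ca+DaB^*)-\rho(a)(C+DB^*)
\]
takes values over $\vN$, by \eqref{theta}. Let $q=VV^*$, and apply the Christensen--Evans theorem to $q\delta$, with $\mathsf K=\Ran q$. This yields $l_0=ql_0$ over $\vN$ such that $(qC-l_0)a=\rho(a)(qC-l_0)$ for all $a\in\vN$. Hence $m_1=V^*(qC-l_0)$ commutes with $\vN$. Setting $l_1=l_0+\delta(I)$, and then repeating the argument for $F^*\in\Gen(\vN')$, we obtain
\[
C=l_1+Vm_1,\qquad B^*=m_2+V^*l_2.
\]
Here $l_1$ and $l_2=VV^*l_2$ are over $\vN$, while $m_1=V^*Vm_1$ and $m_2$ are over $\vN'$.

Put $v_1=m_1+|D|m_2$ and $v_2=V^*(l_2+|D^*|l_1)$. Then $v_1$ is over $\vN'$ and $Vv_2$ is over $\vN$. Furthermore
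\[
Vv_1=(C+DB^*)-l_1-|D^*|l_2\quad\text{and}\quad v_2=(B^*+D^*C)-m_2-|D|m_1
\]
are over $\vN$ and $\vN'$ respectively, the bracketed terms being entries of $\theta_F(I)$ and $\theta_{F^*}(I)$. So $v_1,v_2\in\Zd$. Now define
\[
w=(I+|D|)^{-1}(v_1-v_2),\quad v=v_1-w=v_2+|D|w,\quad l=l_1+Vw,\quad m=m_2.
\]
Then $w,v\in\Zd$, the operator $l$ is over $\vN$, and the first line of \eqref{entries} holds. Consequently
\[
F=W(l,0)\lhd(A_1,v^*,Vv,D)\lhd W(m,0)^*
\]
for some $A_1\in B(\init)$, and the middle factor belongs to $\Gen(\vN)$ by the first paragraph. Since $v^*v\in\vN\cap\vN'$, the top left entries in \eqref{theta} for this factor and its adjoint give
\[
A_1a+aA_1^*\in\vN\quad(a\in\vN),\qquad A_1^*b+bA_1\in\vN'\quad(b\in\vN').
\]
Taking $a=b=I$ shows that $z=\re A_1\in\vN\cap\vN'$. Then $[\im A_1,\,\cdot\,]$ is a derivation of $\vN$, so $\im A_1\in\vN+\vN'$ by the Kadison--Sakai theorem. Taking real parts, $\im A_1=h-h'$ with $h\in\vN$ and $h'\in\vN'$ self-adjoint. This proves \eqref{form}.

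\smallskip
For the last assertion put $\Gamma=(0,0,0,V)$, so that
\begin{equation}\label{Gamma}
F=W\lhd\Gamma\lhd G\lhd W'^*,\qquad \Gamma^*\lhd\Gamma\lhd G=G=G^*.
\end{equation}
Then
\[
\chi(F)=W'\lhd G\lhd G\lhd W'^*=(I+W'\Delta)(2G+G\Delta G)(I+W'\Delta)^*,
\]
and $I+W'\Delta$ is invertible. So $\chi(F)\les0$ implies $G\les0$. Conversely, if $G\les0$ then $\norm{(-G)^{1/2}\Delta}^2=\norm{I-|D|\,}\les1$. Hence $G\Delta G\les-G$, and $\chi(F)\les0$.
\end{proof}

Combining this with Theorem~\ref{polar} and Lemma~\ref{infinitesimal} gives:

\begin{cor}\label{centred gen}
Let $X=X^F$ be a generated cocycle. The following are equivalent:
\begin{enumerate}
\item $X=U|X|$ for some partial isometry-valued cocycle $U$.
\item $\Sys_F$ commutes with $\Sys_{F^*}$.
\item $F$ satisfies Theorem~\textup{\ref{normal form}(ii)} for some von Neumann algebra $\vN$.
\end{enumerate}
\end{cor}

Similarly, $F$ is over $\vM_X$, so that $\theta_{F^*}(b)=b\chi(F)$ for $b\in\vM_X'$. Thus, by Theorem~\ref{central}, $|X^F|$ is a cocycle if and only if $\chi(F)$ is over the centre of $\vM_X$.

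\begin{thm}\label{pi gen}
Let $F=(A,B,C,D)\in B(\init\ot\khat)$. The following are equivalent:
\begin{enumerate}
\item $X^F$ is a partial isometry-valued cocycle.
\item $\pi(F)=0$, and $\Sys_F$ commutes with $\Sys_{F^*}$.
\item $D$ is a partial isometry, and there is a von Neumann algebra $\vN$ that splits $D$ and for which
\[
F=W(l,h)\lhd(0,0,0,D)\lhd W(m,h')^*,
\]
with $l$ and $h=h^*$ over $\vN$, and $m$ and $h'=h'^*$ over $\vN'$.
\item $\chi(F)\les0$, and $X^F_{t_0}$ is a partial isometry for some $t_0>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X=X^F$. If (i) holds then so does (iv). Moreover $XX^*X=X$, so $X$ is centred, and (ii) follows from parts (a) and (c) of Lemma~\ref{infinitesimal}.

\imp{ii}{iii} Since $\pi(F)=0$, $X$ is a contraction cocycle, so Corollary~\ref{centred gen} applies. By \eqref{Gamma}, $\pi(F)=0$ is equivalent to $G\lhd G\lhd G=G$. The fourth component of this equation says that $|D|^3=|D|$, so $D=V$. The third then reads $3v=v$, and the first $3z=z$.

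\imp{iii}{i} Here $G\lhd G=G$, so $\pi(F)=0$ and $X$ is a contraction cocycle. It is centred by Corollary~\ref{centred gen}, so $XX^*X$ is a cocycle. Its generator is $F$ by Lemma~\ref{infinitesimal}(c), whence $XX^*X=X$.

\imp{iv}{i} Let $r\les t_0$, $s=t_0-r$ and $y=X_rX_r^*$. The operator $p=X_{t_0}X_{t_0}^*=X_s\si_s(y)X_s^*$ is a projection, so
\[
p=p^2\les X_s\si_s(y^2)X_s^*\les p.
\]
Thus $X_s\si_s(y-y^2)X_s^*=0$. By \eqref{future} and \eqref{P}, the invertible map $\Pg^{0,0}_s$ annihilates every slice of $y-y^2$. So $X_r$ is a partial isometry for all $r\les t_0$. Condition (iv) of Lemma~\ref{two} therefore holds for $X_r$ and $\si_r(X_t)$ whenever $r,t\les t_0/2$, and Lemma~\ref{infinitesimal}(a) shows that $X$ is centred. The cocycles $XX^*X$ and $X$ agree on $[0,t_0]$, hence everywhere.
\end{proof}

When $F$ is over a commutative algebra the second half of (ii) is automatic, and we recover \cite[Proposition~3.8]{Wi1}. Taking $\vN=B(\init)$, $m=0$ and $D$ isometric in (iii) gives the familiar form of the generators of isometric cocycles.

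The condition that $\vN$ splits $D$ can itself be solved when $\vN$ is atomic, as it must be if $\dim\init<\infty$. The idea is the one behind the factorisation of semicausal operations in \cite{ESW}.

\begin{propn}\label{atomic}
Let $\init=\bigoplus_i\mathfrak a_i\ot\mathfrak b_i$ and $\vN=\prod_iB(\mathfrak a_i)\ot I$, and identify $\init\ot\noise$ with $\bigoplus_i\mathfrak a_i\ot\noise\ot\mathfrak b_i$. The operators on this space that are split by $\vN$ are exactly those of the form
\[
D=\Bigl(\bigoplus_iR_i\ot I_{\mathfrak b_i}\Bigr)\Bigl(\bigoplus_{i,j}I_{\mathfrak a_j}\ot T_{ij}\ot I_{\mathfrak b_i}\Bigr)\Bigl(\bigoplus_jI_{\mathfrak a_j}\ot S_j\Bigr)^*,
\]
where the $T_{ij}$ are uniformly bounded, positive and injective operators on Hilbert spaces $\mathsf m_{ij}$, and
\[
R_i\colon\bigoplus_j\mathfrak a_j\ot\mathsf m_{ij}\to\mathfrak a_i\ot\noise,\qquad
S_j\colon\bigoplus_i\mathsf m_{ij}\ot\mathfrak b_i\to\noise\ot\mathfrak b_j
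\]
are isometries. Such a $D$ is a partial isometry if and only if every $T_{ij}=I$.
\end{propn}

\begin{proof}
Up to unitary equivalence, a pair of commuting normal unital representations $\lambda$ of $\vN$ and $\mu$ of $\vN'$ is the natural pair on a space $\mathsf L=\bigoplus_{i,j}\mathfrak a_j\ot\mathsf m_{ij}\ot\mathfrak b_i$. The formula says that $D=RTS^*$, where $R,S\colon\mathsf L\to\init\ot\noise$ are isometries with $R\mu(b)=bR$ and $S\lambda(a)=aS$, and where $T$ is positive, injective, and commutes with $\lambda$ and $\mu$. For such a $D$, the operator $DaD^*=RT^2\lambda(a)R^*$ commutes with $\vN'$, and $D^*bD=ST^2\mu(b)S^*$ commutes with $\vN$. Also $|D|=STS^*$, which gives the last assertion.

Conversely, suppose that $\vN$ splits $D=V|D|$, and let $\mathsf L=\Ran V^*V$. By Lemma~\ref{split}(a), $\lambda(a)=a|_{\mathsf L}$ and $\mu(b)=V^*bV|_{\mathsf L}$ are commuting normal unital representations. Both commute with the restriction $T$ of $|D|=V^*|D^*|V$. Take $S$ to be the inclusion and $R=VS$.
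\end{proof}

\begin{egs}
(i) Let $X_t=e^{tA}\ot I$, so that $F=(A,0,0,I)$. If $X$ is centred then the argument used for $A_1$ above gives $A=z+i(h-h')$, which is normal. Now a factorisation of an invertible operator as a partial isometry times a positive operator is necessarily its polar decomposition. So if $A$ is a dissipative nonnormal $2\times2$ matrix, $X$ is a Markov-regular contraction cocycle that is not of the form $YP$ for any partial isometry-valued cocycle $Y$ and positive cocycle $P$.

(ii) If $\dim\init<\infty$ then words of length less than $(\dim\init)^2$ in the $\theta_F^{c,d}$, applied to $I$, already span $\Sys_F$. However, no finite list of ${}^*$-polynomial identities in $A,B,C,D$ characterises the generators of partial isometry-valued cocycles, or of centred cocycles, for all $\init$, even when $\noise=\Comp$. To see this fix $n$, let $N=2n+1$, and for projections $p,q$ on $\Comp^2$ define
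\[
D(p,q)=\sum_{k=1}^N|e_k\rangle\langle e_{k-1}|\ot w_k\quad\text{on }\Comp^{N+1}\ot\Comp^2,
\]
where $w_1=p$, $w_N=q$, and $w_k=I$ otherwise. All powers of $D(p,I)$ and of $D(I,q)$ are partial isometries, so their pure-gauge cocycles are partial isometry-valued. On a given vector $e_k\ot x$, the words of length at most $n$ in $D(p,q)$ and its adjoint involve at most $2n$ consecutive weights between them. Hence $F=(0,0,0,D(p,q))$ satisfies every identity of degree at most $n$ that holds for all generators of partial isometry-valued cocycles. Yet if $pq\neq qp$ then $D(p,q)^N=|e_N\rangle\langle e_0|\ot qp$ is not a partial isometry. So $X^F$ is not partial isometry-valued and, since $\pi(F)=0$, it is not centred either.
\end{egs}

\section{A transformation of centred cocycles}

We now show that the phase of a centred generated cocycle is again generated, and find its generator. This is done by letting $\al\to0$ in a formula for the generator of $X^{[\al]}$, which extends the one for powers of positive contraction cocycles in \cite[Theorem~4.3]{Wi1}.

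\begin{lemma}\label{still generated}
If $X$ is a centred generated cocycle then $X^{[\al]}$ is a generated cocycle for every $\al\ges0$.
\end{lemma}

\begin{proof}
All estimates are in norm, as $t\to0$. By \eqref{Q} and \eqref{P},
\[
E^\Omega(X_t-I)(X_t-I)^*E_\Omega=\Pg^{0,0}_t(I)-Q^{0,0}_t-(Q^{0,0}_t)^*+I=O(t).
\]
So $(X_t^*-I)E_\Omega=O(t^{1/2})$, and $(X_t-I)E_\Omega=O(t^{1/2})$ by time reversal. Put $Y=X^{[\al]}$. Applying \eqref{compare} to $X_t$ and to $X_t^*$ gives
\begin{equation}\label{half}
(Y_t-I)E_\Omega=O(t^{1/2}),\qquad E^\Omega(Y_t-I)=O(t^{1/2}).
\end{equation}
Let $\xi_d=\Omega+d\ind_{[0,t[}$, so that $\xi_d-\Omega=O(t^{1/2})$ and $\e{d\ind_{[0,t[}}-\xi_d=O(t)$. Then \eqref{half} remains true with $\xi_d$ or $\e{d\ind_{[0,t[}}$ in place of $\Omega$. Hence the associated semigroups of $Y$ are norm continuous, with bounded generators $Z^{c,d}$ say, and
\[
e^{tZ^{c,d}}-e^{t\ip cd}=E^{\xi_c}(Y_t-I)E_{\xi_d}+O(t^{3/2}).
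\]
Define $J_t\colon\khat\to\Fock$ by $J_t(\lambda,d)=t^{-1/2}(\lambda\Omega+d\ind_{[0,t[})$, and put $H_t=(I\ot J_t)^*(Y_t-I)(I\ot J_t)$. We have just shown that $E^{\wh c}H_tE_{\wh d}\to Z^{c,d}-\ip cd$. Moreover $H_t=O(1)$: the top left block converges, the off-diagonal blocks are bounded by \eqref{half}, and the last block has norm at most $\norm{Y_t-I}$. So $H_t$ converges weakly to a bounded operator $H$, and $Y=X^H$ by \eqref{Q}.
\end{proof}

The following functions, which we extend continuously to $s=1$ and regard as defined on $[0,\infty[$, were introduced in \cite{Wi1}:
\[
f_\al(s)=\frac{\al-1-\al s+s^\al}{(1-s)^2},\qquad g_\al(s)=\frac{1-s^\al}{1-s}\qquad(\al>0).
\]
They satisfy $f_1=0$, $g_1=1$ and
\begin{equation}\label{fg}
f_\al+f_\be+g_\al g_\be=f_{\al+\be},\qquad g_\al(s)+s^\al g_\be(s)=g_{\al+\be}(s).
\end{equation}
With $F$ written as in \eqref{form} and \eqref{Gamma}, define
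\begin{gather*}
G_\al=\bigl(\al z+v^*f_\al(|D|)v,\ v^*g_\al(|D|),\ g_\al(|D|)v,\ |D|^\al\bigr),\\
F_\al=W\lhd\Gamma\lhd G_\al\lhd W'^*\quad(\al>0),\qquad F_0=W\lhd\Gamma\lhd W'^*.
\end{gather*}

\begin{thm}\label{powers}
Let $X=X^F$ be a centred generated cocycle, with $F=(A,B,C,D)$. Then $X^{[\al]}$ has generator $F_\al$ for every $\al\ges0$. In particular the phase of $X$ is Markov-regular, with generator
\begin{equation}\label{phase}
F_0=\begin{bmatrix} i\im A-\frac12C^*C-\frac12u^*u+C^*Vu & u^*-C^*V\\ C-Vu & V-I\end{bmatrix},
\end{equation}
where $V$ is the phase of $D$ and $u=(I+|D|)^{-1}(B^*+D^*C)$.
\end{thm}

\begin{proof}
First we check that $H\mapsto H\lhd H^*\lhd H$ is injective on $B(\init\ot\khat)$. The image $(K_3,L_3,M_3,N_3)$ of $(K,L,M,N)$ is given by $N_3=N^{[3]}$,
\[
\begin{bmatrix}M_3\\L_3^*\end{bmatrix}=(I+T+T^2)\begin{bmatrix}M\\L^*\end{bmatrix}\quad\text{for }\ T=\begin{bmatrix}0&N\\N^*&0\end{bmatrix},
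\]
and $K_3=2K+K^*+LL^*+M^*M+LN^*M$. Since $I+T+T^2\ges\frac34$, these equations determine $N$, then $L$ and $M$, and then $K$.

Let $\Sigma$ be the set of $\al\ges0$ for which $X^{[\al]}$ has generator $F_\al$, so that $1\in\Sigma$. By \eqref{fg}, $G_\al\lhd G_\be=G_{\al+\be}$. Also $\Gamma^*\lhd\Gamma\lhd G_\al=G_\al=G_\al^*$. Hence, for $\al,\be,\gamma>0$,
\[
F_\al\lhd F_\be^*\lhd F_\gamma=F_{\al+\be+\gamma},\quad\text{while}\quad X^{[\al]}(X^{[\be]})^*X^{[\gamma]}=X^{[\al+\be+\gamma]}.
\]
By Lemma~\ref{infinitesimal}(c), a sum of three positive elements of $\Sigma$ lies in $\Sigma$. If $0<\al\in\Sigma$ then $X^{[\al/3]}$ has a generator $H$ by Lemma~\ref{still generated}, and $H\lhd H^*\lhd H=F_\al$. So $H=F_{\al/3}$ by injectivity. Thus $\Sigma$ contains $k/3^n$ for every odd $k\ges1$ and every $n\ges0$, and so is dense in $[0,\infty[$.

For $\al$ and $s$ in bounded sets the numbers $f_\al(s)$ and $g_\al(s)$ are bounded, by Taylor's theorem at $s=1$. They are continuous in $\al>0$, and for $s>0$ they tend to $0$ as $\al\to0$. Since $v=V^*Vv$, it follows that $\al\mapsto F_\al$ is locally bounded and strongly continuous on $[0,\infty[$. The semigroups generated by $E^{\wh c}F_\al E_{\wh d}+\ip cd$ are therefore strongly continuous in $\al$. So is $X_t^{[\al]}$, and hence $\Sigma$ is closed.

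To obtain \eqref{phase} put $w=v-|D|m=V^*Vw$. From \eqref{entries},
\[
C=l+Vw,\qquad u=m+w,\qquad \im A=h-h'-\im(l^*Vw+w^*m).
\]
Substituting these into the right hand side of \eqref{phase} gives
\[
\bigl(i(h-h')-\tfrac12l^*l-\tfrac12m^*m+l^*Vm,\ m^*-l^*V,\ l-Vm,\ V\bigr),
\]
which is $W\lhd\Gamma\lhd W'^*$.
\end{proof}

\begin{rem}
The matrix \eqref{phase} is the one produced by the construction in \cite[Section~5]{Wi1} when the partial isometry chosen there is $V$. So that construction yields the cocycle of phases whenever the phases form a cocycle at all.
\end{rem}

\section{Cocycles that are not Markov-regular}

Theorem~\ref{polar} needs no regularity, whereas the normal form \eqref{form} concerns bounded generators. It nevertheless accounts for all centred contraction $C_0$-cocycles, in the following sense. Say that a net of cocycles \emph{converges} to $X$ if, at each time $t$, the operators and their adjoints converge strongly to $X_t$ and $X_t^*$. Approximation of cocycles through their associated semigroups is developed in \cite{LW3}. Here we use Hille's exponential formula, which has the merit of preserving the splitting algebra.

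\begin{thm}\label{closure}
Let $\noise$ be infinite dimensional and let $X$ be a contraction $C_0$-cocycle.

\textup{(a)} $X$ is centred if and only if it is the limit of a net of contraction cocycles $X^F$ whose generators are as in Theorem~\textup{\ref{normal form}(ii)}.

\textup{(b)} $X$ is partial isometry-valued if and only if it is the limit of a net of cocycles $X^F$ whose generators are as in Theorem~\textup{\ref{pi gen}(iii)}.

\noindent
In both cases any algebra $\vN$ that splits $X$ may be used throughout the net.
\end{thm}

\begin{proof}
Multiplication is jointly strongly continuous on bounded sets, so both properties pass to limits of contraction cocycles.

Conversely, suppose that $\vN$ splits $X$. The net is indexed by pairs $(\tau,\noise_0)$, where $\tau>0$ decreases to $0$ and $\noise_0$ increases through the finite dimensional subspaces of $\noise$. Since $\dim\Fock_{[0,\tau[}=\dim\noise$ is infinite, there is a unitary $\iota\colon\noise\to\Fock_{[0,\tau[}$ such that $\iota c=\tau^{-1/2}c\ind_{[0,\tau[}$ for $c\in\noise_0$. Put
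\[
D=(I\ot\iota)^*X_\tau(I\ot\iota),\qquad\eta=\tau^{-1/2}\iota^*\Omega,\qquad K=\begin{bmatrix}E_\eta&I\end{bmatrix},
\]
and
\[
F=W(-E_\eta,0)\lhd(0,0,0,D)\lhd W(-E_\eta,0)^*=K^*(D-I)K.
\]
The contraction $D$ is split by $\vN$, and is a partial isometry if $X_\tau$ is, while $E_\eta$ is over $\Comp I$. So $F$ has the required form, and $X^F$ is contractive by Theorem~\ref{normal form}.

Since $K\Delta K^*=I$, we have $\theta_F(a)=K^*(DaD^*-a)K$. Let $c,d\in\noise_0$ and put $\xi_d=\Omega+d\ind_{[0,\tau[}$. Then $\iota(\eta+d)=\tau^{-1/2}\xi_d$ and $\ip{\xi_c}{\xi_d}=1+\tau\ip cd$, whence
\begin{align*}
E^{\wh c}FE_{\wh d}+\ip cd&=\tau^{-1}\bigl(E^{\xi_c}X_\tau E_{\xi_d}-I\bigr),\\
\theta_F^{c,d}(a)+\ip cd\,a&=\tau^{-1}\bigl(E^{\xi_c}X_\tau aX_\tau^*E_{\xi_d}-a\bigr).
\end{align*}
The second identity also holds with $F^*$ and $X_\tau^*$ in place of $F$ and $X_\tau$.

Let $f$ and $g$ be as in \eqref{Q}, with values in $\noise_0$. Let $n_1,\dots,n_p$ be independent Poisson random variables with means $t_i/\tau$, let $\nu$ be their sum, and put
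\[
\xi(f)=\xi_{c_1}^{\ot n_1}\ot\cdots\ot\xi_{c_p}^{\ot n_p}\ot\Omega\in\Fock_{[0,\tau[}^{\ot\nu}\ot\Fock=\Fock.
\]
For any bounded linear map $\Phi$ we have $\exp\bigl(t_i\tau^{-1}(\Phi-I)\bigr)=\mathbb E[\Phi^{n_i}]$. So \eqref{Q}, \eqref{P} and the cocycle identity for $X$ give
\begin{equation}\label{poisson}
E^{\e f}Y^F_tE_{\e g}=\mathbb E\bigl[E^{\xi(f)}Y_{\nu\tau}E_{\xi(g)}\bigr],
\end{equation}
where $Y$ is $X$ or $XX^*$, and $Y^F$ is the corresponding process built from $X^F$. The same holds for $Y=X^*X$: one uses \eqref{past} in place of \eqref{future}, which reverses the order of composition on both sides.

As $\tau\to0$, $n_i\tau\to t_i$ in probability. Let $f'$ take the values $c_i$ on successive intervals of lengths $n_i\tau$, and vanish afterwards. Then $f'\to f$ in $L^2$ in probability. The vector $\xi(f)$ is an orthogonal projection of $\e{f'}$, so
\[
\norm{\e{f'}-\xi(f)}^2=\prod_ie^{n_i\tau\norm{c_i}^2}-\prod_i\bigl(1+\tau\norm{c_i}^2\bigr)^{n_i}\to0
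\]
in probability. Hence $\xi(f)\to\e f$ in probability, and likewise $\xi(g)\to\e g$. The integrand in \eqref{poisson} has norm at most $e^{\kappa\nu\tau}$, with $\kappa$ depending only on $f$ and $g$. These bounds are uniformly integrable, since
\[
\mathbb E[e^{2\kappa\nu\tau}]=\exp\bigl(t(e^{2\kappa\tau}-1)/\tau\bigr)
\]
stays bounded as $\tau\to0$. As $Y$ is strongly continuous, the right hand side of \eqref{poisson} converges weakly to $E^{\e f}Y_tE_{\e g}$. By adaptedness and contractivity, $Y_t^F\to Y_t$ weakly in each of the three cases. Together these imply that $X_t^F\to X_t$ and $(X_t^F)^*\to X_t^*$ strongly.
\end{proof}

\begin{rem}
If $\noise$ is finite dimensional, the theorem applies to the ampliation of $X$ to the noise dimension space $\noise\oplus l^2$. This is centred, or partial isometry-valued, exactly when $X$ is.
\end{rem}

\end{document}
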